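# A short computation of the second and third homotopy groups of Alexander quandle spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $X$ be a regular Alexander quandle of odd order with $H_2^Q(X)=0$. Nosaka identified the group $\pi_3^Q(BX)$, which receives the quandle homotopy invariant of knotted surfaces, with the fourth quandle homology of $X$. We give a short proof of this theorem and of his companion theorem on the second homotopy group. The proof uses a covering of the rack space whose normalized chain complex computes quandle homology shifted by one degree. It works over the integers throughout, and shows that regularity is unnecessary.

## 1 Introduction

A quandle is a set with an operation modeled on conjugation in a group. To a quandle $X$ one attaches the rack space $BX$ of Fenn, Rourke and Sanderson [FRS1, FRS2], and the quandle homology $H_*^Q(X)$ of Carter, Jelsovsky, Kamada, Langford and Saito [CJKLS]. Nosaka [N1] constructed an invariant of knotted surfaces with values in the group ring of a quotient $\pi_3^Q(BX)$ of $\pi_3(BX)$. All quandle cocycle invariants factor through it. His main computation [N1, Theorem 3.5] is
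$$\pi_3(BX)\cong H_4^Q(X)\oplus\mathbb Z/2,\qquad \pi_3^Q(BX)\cong H_4^Q(X)$$
for regular Alexander quandles of odd order with $H_2^Q(X)=0$. A companion result [N1, Theorem 3.9] computes the second homotopy group.

The proof in [N1] works on the finite covering of $BX$ with group $\mathrm{Inn}(X)$. It finds the homology of this covering by a transfer argument (which needs regularity), the splittings of [LN], a torsion bound with twisted coefficients, and a direct analysis of degenerate 4-cycles. It then splits off a circle and treats the primes separately, using Postnikov invariants of loop spaces [AP] at odd primes and link bordism at 2. Later work of Nosaka describes $\pi_2(BX)$ for finite connected quandles, away from the primes dividing the type [N3], and deloops covering monoids of $BX$ by means of simplicial groups [N4]. The latter paper reaches all degrees. Its homology computations again pass through localization and decompositions of the rack complex.

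In this paper we use the covering $M$ of $BX$ with the infinite group $\mathbb Z\ltimes X$. The cellular chains of $M$ form a differential graded ring $A$, containing elements $t$ and $u$ of degrees 0 and 1 with
$$\partial u=t-1,\qquad tu=ut.$$
The degenerate chains form the ideal $D$ generated by $u^2$. Because $t$ has infinite order, a few lines of algebra give $H_n(A/D)\cong H_{n+1}^Q(X)$ for every $n$. A second short argument computes $H_2(D)$ and $H_3(D)$, and Whitehead's exact sequence then yields the theorem. No transfer, localization, delooping, splitting of complexes or link bordism is needed, and we quote no theorem on quandle homology.

Several ingredients are known. The product on $M$ is due to Clauwens [Cla1]. The group $\mathbb Z\ltimes X$ occurs in the study of associated groups [Cla2, Ish], and is among the groups allowed in [N4]. The degree shift on rack chains comes from [FRS2]. Further antecedents are recorded in Remark 5.5. The rational computation [N1, Theorem 3.1] is a separate result, which we neither use nor reprove.

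In §2 we recall the definitions, and in §3 we state the theorems. In §4 we describe $M$ and $A$. The proofs occupy §5.

**Notational convention** Homology has integer coefficients. We write $\mathfrak h$ for Hurewicz homomorphisms, $\eta:S^3\to S^2$ for the Hopf map, and $\Lambda^2$ for the exterior square over $\mathbb Z$.

## 2 Review of quandles and their spaces

### 2.1 Alexander quandles and quandle homology

An *Alexander quandle* is a $\mathbb Z[T^{\pm1}]$-module $X$ with the operation $x*y=Tx+(1-T)y$. A finite Alexander quandle is *connected* if $1-T$ is bijective. It is *regular* if, in addition, the order of $T$ is prime to $|X|$.

Let $C_n^R(X)$ be the free abelian group on $X^n$, with boundary $\partial=\sum_{i=1}^n(-1)^{i-1}\delta_i$, where
$$\delta_i(x_1,\dots,x_n)=(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_n)-(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n).$$
Note that $\delta_1=0$. A tuple is *degenerate* if two adjacent entries agree. The degenerate tuples span a subcomplex $C_*^D(X)$, and $H_*^Q(X)$ is the homology of $C_*^Q(X)=C_*^R(X)/C_*^D(X)$.

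### 2.2 Rack spaces and quandle spaces

The *rack space* $BX$ has one $n$-cube for each element of $X^n$. The faces on which the $i$-th coordinate is 1 and 0 are glued to the cubes labeled by the first and second terms of $\delta_i$, respectively.

For the *quandle space* $B^QX\supset BX$ we follow the cell-by-cell description in [N1, §2.2]. Only the 4-skeleton matters here. The boundary of a square $(a,a)$ consists of two copies of one edge path, so the square defines a 2-sphere, along which a 3-cell is attached. A cube $(a,a,b)$ or $(a,b,b)$ is a cylinder on such a sphere. Capped by two of the new 3-cells it defines a 3-sphere, along which a 4-cell is attached. Thus, in $B^QX$ and in each of its coverings, every degenerate cube $d$ of dimension 2 or 3 contributes one new cell $c(d)$, with
$$\partial c(d)=d-c(\partial d). \tag{1}$$
The inclusion $BX\to B^QX$ is an isomorphism on $\pi_1$. One defines
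$$\pi_3^Q(BX)=\operatorname{Im}\bigl(\pi_3(BX)\to\pi_3(B^QX)\bigr).$$

### 2.3 Two classical facts

We use the following results of homotopy theory.

**(W)** [Whi] For a simply connected CW complex $Z$, the map $\mathfrak h:\pi_3(Z)\to H_3(Z)$ is onto, and its kernel is generated by the elements $\alpha\circ\eta$ with $\alpha\in\pi_2(Z)$.

**(J)** [Jam] The James reduced product $J(S^1)$ is homotopy equivalent to $\Omega S^2$. In particular, $\pi_3(J(S^1))\cong\pi_4(S^2)\cong\mathbb Z/2$.

## 3 Results on the third and second homotopy groups

The following two theorems are [N1, Theorems 3.5 and 3.9], with "regular" weakened to "connected".

**Theorem 3.1.** *Let $X$ be a connected Alexander quandle of odd order with $H_2^Q(X)=0$. Then*
$$\pi_3(BX)\cong H_4^Q(X)\oplus\mathbb Z/2,\qquad \pi_3^Q(BX)\cong H_4^Q(X).$$

**Theorem 3.2.** *Let $X$ be a finite connected Alexander quandle.*

(i) *If $H_2^Q(X)=0$, then $\pi_2(B^QX)\cong H_3^Q(X)$.*

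(ii) *If $|X|$ is odd, there is a split exact sequence*
$$0\longrightarrow\pi_2(B^QX)\longrightarrow H_3^Q(X)\longrightarrow\Lambda^2\bigl(H_2^Q(X)\bigr)\longrightarrow0.$$

## 4 A covering monoid and its ring of chains

From now on, $X$ is a finite connected Alexander quandle. Let $G=\mathbb Z\ltimes X$, with product and right action on $X$ given by
$$(m,a)(n,b)=(m+n,\ T^na+b),\qquad x\cdot(n,b)=T^nx+b.$$
The action is transitive and preserves $*$. Put $e_y=(1,(1-T)y)$. Then
$$x\cdot e_y=x*y,\qquad e_y\,g=g\,e_{y\cdot g}\quad(g\in G). \tag{2}$$
The elements $e_y$ fill $\{1\}\times X$, so they generate $G$. The reason for choosing $G$ is the following evident property:
$$\text{the stabilizer of }0\in X\text{ is infinite cyclic, generated by }t:=e_0=(1,0). \tag{3}$$

Let $M$ be the complex with one $n$-cube for each $(g;x_1,\dots,x_n)\in G\times X^n$. Its faces are glued as in $BX$, except that $g$ is replaced by $ge_{x_i}$ on the face where the $i$-th coordinate is 1. Forgetting $g$ gives a covering $M\to BX$. The space $M$ is connected because the $e_y$ generate $G$. Let $M^Q\supset M$ be the corresponding covering of $B^QX$.

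Write a point of $M$ as $(g;\mathbf x;\mathbf s)$, with labels $\mathbf x\in X^n$ and coordinates $\mathbf s\in[0,1]^n$. Following [Cla1, §2.5], put
$$(g;\mathbf x;\mathbf s)\,(g';\mathbf x';\mathbf s')=(gg';\ \mathbf x\cdot g',\mathbf x';\ \mathbf s,\mathbf s').$$
By (2) this respects the gluing, and it makes $M$ a topological monoid. In particular, $\pi_1(M)$ is abelian and acts trivially on the higher homotopy groups.

A product of cubes is a cube, so the cellular chain complex $A=C_*(M)$ is a differential graded ring. Writing $[x]$ for the edge $(1;x)$, it has the $\mathbb Z$-basis $g[x_1]\cdots[x_n]$ and satisfies
$$[x]\,g=g\,[x\cdot g],\qquad \partial g=0,\qquad \partial[x]=e_x-1.$$
Put $u=[0]$. Then
$$\partial u=t-1,\qquad tu=ut,\qquad \partial(u^2)=0. \tag{4}$$

Let $D\subset A$ be spanned by the basis elements with $(x_1,\dots,x_n)$ degenerate. Since $[0\cdot g]=g^{-1}ug$ and the action is transitive, $D$ is the two-sided ideal generated by $u^2$. By (4) it is a subcomplex. Put $\bar A=A/D$.

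By (1), the cellular complex of $M^Q$ agrees through degree 4 with the mapping cone of $D\hookrightarrow A$. Hence
$$H_n(M^Q)\cong H_n(\bar A)\qquad(n\le3), \tag{5}$$
and the inclusion $M\subset M^Q$ corresponds to the projection $A\to\bar A$.

## 5 Proofs of Theorems 3.1 and 3.2

Coverings preserve $\pi_2$ and $\pi_3$, so we may work with $M$ and $M^Q$. We need two propositions on their homology, which are proved in §5.3.

**Proposition 5.1.** *The map $\varphi\bigl(g[x_1]\cdots[x_n]\bigr)=(0\cdot g,\,x_1,\dots,x_n)$ induces isomorphisms $H_n(\bar A)\cong H_{n+1}^Q(X)$ for all $n\ge0$.*

Since $D$ vanishes in degrees at most 1, it follows that
$$\pi_1(M^Q)\cong\pi_1(M)\cong H_1(A)\cong H_1(\bar A)\cong H_2^Q(X). \tag{6}$$

**Proposition 5.2.** *The group $H_2(D)$ is generated by $u^2$ and injects into $H_2(A)$. If $H_1(A)=0$, then $H_3(D)=0$.*

The hypothesis of odd order enters through two lemmas, which are proved in §5.4. The second is needed only for Theorem 3.2 (ii).

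**Lemma 5.3.** *For $n\ge2$, the group $H_n^Q(X)$ is annihilated by $|X|$. In particular, it is finite of odd order when $|X|$ is odd.*

**Lemma 5.4.** *If $\pi_1(M)$ is finite of odd order, then $\mathfrak h:\pi_2(M)\to H_2(M)$ is split injective, with cokernel $\Lambda^2(\pi_1(M))$.*

**Remark 5.5.** Proposition 5.1 takes the place of [N1, Lemma 5.9], and its consequence (6) is a form of Eisermann's description of $H_2^Q$ [Eis]. Proposition 5.2 takes the place of [N1, Lemma 5.8]. It is in the spirit of the Künneth-type formula of [PP]. Both lemmas are known: see [N2, PY] for the first and [AP] for the second. We include short proofs. Averaging over an inserted label, as in our proof of Lemma 5.3, is an idea found in [EG, LN, PY].

### 5.1 Proof of Theorem 3.1

*Proof.* By (6), $M$ and $M^Q$ are simply connected. Consider the homology sequence of $0\to D\to A\to\bar A\to0$. By (5) and Propositions 5.1 and 5.2, it gives isomorphisms
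$$H_3(M)\xrightarrow{\ \cong\ }H_3(M^Q)\cong H_4^Q(X). \tag{7}$$
Together with the Hurewicz theorem, it also gives an exact sequence
$$\mathbb Z\sigma\longrightarrow\pi_2(M)\longrightarrow\pi_2(M^Q)\cong H_3^Q(X)\longrightarrow0, \tag{8}$$
where $\sigma\in\pi_2(M)$ corresponds to the cycle $u^2$. By Lemma 5.3, $H_3^Q(X)$ has odd order. So $\sigma$ generates $\pi_2(M)\otimes\mathbb Z/2$.

The map $\alpha\mapsto\alpha\circ\eta$ from $\pi_2(M)$ to $\pi_3(M)$ is additive, because sums in the homotopy groups of a monoid can be formed by pointwise multiplication. Moreover $(-\alpha)\circ\eta=\alpha\circ\eta$, because composing $\eta$ with a self-map of $S^2$ of degree $-1$ leaves its Hopf invariant unchanged. The map therefore factors through $\pi_2(M)\otimes\mathbb Z/2$. By (W),
$$\mathfrak h:\pi_3(M)\longrightarrow H_3(M)\cong H_4^Q(X)$$
is onto, with kernel $\{0,\sigma\circ\eta\}$.

The quandle maps $\{0\}\to X\to\{0\}$ make $B\{0\}$ a retract of $BX$. The space $B\{0\}$ consists of words in $[0,1]$ modulo deletion of the letters 0 and 1, so it is $J(S^1)$ (cf. [FRS2]). By (J), $\pi_3(BX)\cong\pi_3(M)$ contains an element of order 2. This element lies in $\ker\mathfrak h$, since $H_4^Q(X)$ has odd order. Thus $\pi_3(BX)$ is an abelian extension of $H_4^Q(X)$ by $\mathbb Z/2$. It splits because the orders are coprime.

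Finally, consider the kernel of $\pi_3(M)\to\pi_3(M^Q)$. By (7) and the naturality of $\mathfrak h$, it is contained in $\ker\mathfrak h$. It contains $\sigma\circ\eta$, because $\sigma$ dies in $M^Q$ by (8). Hence it equals $\ker\mathfrak h$, and
$$\pi_3^Q(BX)\cong\pi_3(M)/\ker\mathfrak h\cong H_4^Q(X).\qquad\square$$

### 5.2 Proof of Theorem 3.2

*Proof.* (i) By (6), $M^Q$ is simply connected. So $\pi_2(B^QX)\cong H_2(M^Q)\cong H_3^Q(X)$, by (5) and Proposition 5.1.

(ii) The cells of $M^Q$ outside $M$ have dimension at least 3. We therefore have a commutative diagram with exact rows,
$$\begin{array}{ccccccc}
\pi_3(M^Q,M)&\longrightarrow&\pi_2(M)&\longrightarrow&\pi_2(M^Q)&\longrightarrow&0\\
\downarrow&&\downarrow&&\downarrow\\
H_3(M^Q,M)&\longrightarrow&H_2(M)&\longrightarrow&H_2(M^Q)&\longrightarrow&0,
\end{array}$$
whose vertical arrows are Hurewicz maps. The left one is onto, since the new 3-cells generate its target. Hence the kernel of $H_2(M)\to H_2(M^Q)$ is the image of the kernel of $\pi_2(M)\to\pi_2(M^Q)$.

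By (6) and Lemmas 5.3 and 5.4, the middle arrow is the inclusion of the first summand in
$$H_2(M)\cong\pi_2(M)\oplus\Lambda^2\bigl(H_2^Q(X)\bigr).$$
Dividing by the two kernels gives
$$H_3^Q(X)\cong H_2(M^Q)\cong\pi_2(M^Q)\oplus\Lambda^2\bigl(H_2^Q(X)\bigr),$$
where the first summand is included by the Hurewicz map. This is the required split sequence. $\square$

### 5.3 Proofs of Propositions 5.1 and 5.2

*Proof of Proposition 5.1.* The map $\varphi:A_n\to C_{n+1}^R(X)$ is onto, and the boundary formulas give $\partial\varphi=-\varphi\partial$. By (3), two basis elements have the same image exactly when they differ by left multiplication by a power of $t$. So $\ker\varphi=(t-1)A$.

Since $ug=g[0\cdot g]$, the subgroup $\varphi(uA)$ is spanned by the tuples whose first two entries agree. The subgroup $\varphi(D)$ is spanned by the tuples with a later pair of equal adjacent entries. Hence $\varphi$ identifies $C_{*+1}^Q(X)$ with the quotient of $\bar A$ by the subcomplex
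$$I=u\bar A+(t-1)\bar A.$$

It remains to show that $I$ is acyclic. As $(t-1)b=\partial(ub)+u\,\partial b$, every element of $I$ has the form $z=ua+\partial(ub)$ with $a,b\in\bar A$. Suppose that $\partial z=0$. Using (4) and the relation $u^2=0$ in $\bar A$, we find
$$0=u\,\partial z=u(t-1)a-u^2\partial a=(t-1)\,ua.$$
The infinite cyclic group $\langle t\rangle$ permutes the basis of $\bar A$ freely, so left multiplication by $t-1$ is injective. Thus $ua=0$, and $z$ is the boundary of $ub\in I$. $\square$

*Proof of Proposition 5.2.* Since $u^2$ is a cycle of even degree and generates the ideal $D$, the formula $a\otimes b\mapsto au^2b$ defines a surjective chain map $A\otimes_{\mathbb Z}A\to D$ raising degree by 2. Let $N$ be its kernel.

In degree 0 the map sends $g\otimes g'$ to the basis element $gg'[0\cdot g']^2$. By (3), the basis elements with this same image are the $gt^{-k}\otimes t^kg'$ with $k\in\mathbb Z$. Hence $N_0$ is spanned by the elements
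$$gt\otimes g'-g\otimes tg'=\partial\,(gu\otimes g'-g\otimes ug').$$
The chain in parentheses lies in $N_1$, since both of its terms map to $gu^3g'$. So $H_0(N)=0$, and the homology sequence gives
$$H_1(A\otimes A)\twoheadrightarrow H_3(D),\qquad \mathbb Z=H_0(A\otimes A)\xrightarrow{\ \cong\ }H_2(D).$$
Thus $u^2$ generates $H_2(D)$. If $H_1(A)=0$, the Künneth formula gives $H_3(D)=0$.

Finally, the sum of coefficients $A_2\to\mathbb Z$ vanishes on boundaries and takes $u^2$ to 1. So $H_2(D)\to H_2(A)$ is injective. $\square$

### 5.4 Proofs of Lemmas 5.3 and 5.4

*Proof of Lemma 5.3.* Define $P:C_n^R(X)\to C_{n+1}^R(X)$ by $P(x_1)=\sum_{y\in X}(x_1,y)$ and, for $n\ge2$, by
$$P(x_1,\dots,x_n)=\sum_{y\in X}\bigl((x_1,y,x_2,\dots,x_n)-(x_2,y,x_2,\dots,x_n)\bigr).$$
This map preserves degenerate chains.

Let $\mathbf x\in X^n$ with $n\ge2$. For each $x\in X$ the map $y\mapsto x*y$ is bijective, so
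$$\delta_2P\mathbf x=-|X|\,\mathbf x+|X|\,(x_2,x_2,x_3,\dots,x_n).$$
Reindexing the sum by $y\mapsto y*x_2$ and using $x_2*x_2=x_2$, we get
$$\delta_3P\mathbf x=\sum_{y\in X}\bigl((x_1*x_2,y,x_3,\dots,x_n)-(x_1,y,x_3,\dots,x_n)\bigr)=P\delta_2\mathbf x.$$
For $3\le i\le n$, reindexing by $y\mapsto y*x_i$ gives $\delta_{i+1}P\mathbf x=P\delta_i\mathbf x$. Taking the alternating sum, we obtain $\partial P+P\partial=|X|\cdot\mathrm{id}$ on $C_n^Q(X)$ for $n\ge2$. $\square$

*Proof of Lemma 5.4.* Write $\pi_i=\pi_i(M)$, and let $k\in H^3(\pi_1;\pi_2)$ be the first Postnikov invariant. On homotopy groups, the product $\mu:M\times M\to M$ induces the sum of the projections $p_1$ and $p_2$. Naturality of the Postnikov invariant under these three maps gives $\mu^*k=p_1^*k+p_2^*k$. Consequently
$$(f+f')^*k=f^*k+f'^*k$$
for any two homomorphisms $f,f'$ from a group $L$ to $\pi_1$.

Let $L$ be cyclic of odd order. Then $H^3(L;\pi_2)=\mathrm{Hom}(H_3(L),\pi_2)$ has no 2-torsion. The automorphism $-1$ of $L$ acts trivially on this group, since it is realized by complex conjugation on the lens space $S^3/L$, a map of degree 1. Thus $f^*k=(-f)^*k=-f^*k$, and so $f^*k=0$ for every $f:L\to\pi_1$.

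The identity of $\pi_1$ is a sum of endomorphisms factoring through such groups $L$. Hence $k=0$, and the second Postnikov stage of $M$ is $K(\pi_2,2)\times K(\pi_1,1)$. The Künneth formula gives $H_2(M)\cong\pi_2\oplus H_2(\pi_1)$, with $\mathfrak h$ the inclusion of the first summand. Finally, $H_2(\pi_1)\cong\Lambda^2(\pi_1)$ because $\pi_1$ is abelian [Bro, Theorem V.6.4]. $\square$
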